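\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[prop]{Example}

\def\fA{{\mathfrak A}}
\def\fD{{\mathfrak D}}
\def\fS{{\mathfrak S}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\bF{{\mathbb F}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Burn{\mathrm{Burn}}

\begin{document}

\title{Fixed loci and birational types of linear actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Tschinkel, Yang, and Zhang on finite group actions on $\bP^2$, $\bP^3$, and quadric threefolds.
\end{abstract}

\maketitle

\section{Introduction}
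\label{sect:intro}

When are two actions of a finite group on a projective space equivariantly birational? For the plane, the question was raised by Dolgachev and Iskovskikh \cite[Section 9]{DI}. Linear actions of abelian groups are governed by the determinant of Reichstein and Youssin \cite{RY}. Primitive actions in dimensions 2 and 3 have been studied by birational rigidity \cite{Sak}, \cite{CS}.

Between these extremes lie the {\em intransitive} actions, coming from reducible representations, and the {\em transitive imprimitive} ones, coming from irreducible induced representations. They became accessible through the equivariant Burnside groups of Kresch and Tschinkel \cite{BnG}, \cite{KT}, which Tschinkel, Yang, and Zhang applied systematically in \cite{TYZ}. That paper announces its main results as a list. We collect them in one statement; the ground field $k$ is algebraically closed, of characteristic zero.

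\begin{theo}
\label{thm:main}
\
\begin{enumerate}
\item All primitive actions of a given finite group on $\bP^2$ have the same reduced Burnside class.
\item For $T=C_5^2$, $C_8^2$, $C_9^2$, $C_2\times C_{14}$, there are two transitive imprimitive actions of $T\rtimes C_3$ on $\bP^2$ which are not birational and have different reduced Burnside classes, although their Reichstein--Youssin invariants agree.
\item Let $G\subset\GL_n$ be a finite group containing a nontrivial scalar, with image $\bar G\subset \PGL_n$. Suppose that
\begin{itemize}
\item $n=2$, and $\bar G=\fA_5$ or $\fD_m$, with $m\ne1,2,3,4,6$, or
\item $n=3$, and $\bar G=\PSL_2(\bF_7)$ or $\fA_6$.
\end{itemize}
Then $G$ has non-birational intransitive linear actions on $\bP^n$.
\item For odd $m\ge5$, the group $\fD_m\times\fD_4$ has non-birational linear actions on $\bP^3$ preserving two skew lines.
\item The following actions on quadric threefolds are not projectively linearizable:
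\begin{itemize}
\item $C_2^2\times\fS_3$ on $\sum_{i=1}^5x_i^2=0$, changing the signs of $x_4,x_5$ and permuting $x_1,x_2,x_3$;
\item $\fA_6$ on $\sum_{i=1}^6x_i^2=\sum_{i=1}^6x_i=0$, permuting the coordinates.
\end{itemize}
Hence the same holds for their overgroups $\fD_4\times\fS_3$ and $\fS_6$.
\end{enumerate}
\end{theo}

Here $\fD_m$ has order $2m$. The word {\em reduced} means that we drop the tautological summand of the class, which is the $G$-field $k(X)$ itself; it is also disregarded in the comparisons of \cite{TYZ}. In that paper, (1) is Proposition~7.1, (2) is Proposition~7.4 with its examples, (3) is Corollaries~7.7 and~8.2, (4) is Example~8.1, and (5) is Examples~9.2 and~9.3. Part (3) is stated there for products $C_r\times G'$ and $m\neq 8,12$, and part (4) for $m=5,7$. We do not revisit the tables of \cite{TYZ}, or its sample computations, such as those for primitive actions on $\bP^3$.

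The original proofs use the birational invariance of Burnside classes, which rests on weak factorization, the recursive algorithm of \cite{KT}, and {\tt magma}. For instance, (4) with $m=5$ is obtained by comparing two sums of more than 60 symbols in a group isomorphic to $(\bZ/2)^{63}\oplus\bZ$. Actions on $\bP^2$ have since been classified by Cheltsov, Tschinkel, and Zhang \cite{CTZ}, by means of Burnside invariants and Sarkisov links; their theorems include the non-birationality statements for the plane given here.

Our proofs rest on two elementary lemmas, in which one follows a fixed locus of codimension one or two at its generic point. They need neither weak factorization, nor Sarkisov links, nor a computer. Burnside groups appear only in the assertions that mention them, and (1) is largely explained by projective duality.

Section~\ref{sect:gen} contains the two lemmas. Sections~\ref{sect:2}, \ref{sect:3}, and \ref{sect:quad} treat $\bP^2$, $\bP^3$, and quadrics.

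\section{Generalities}
\label{sect:gen}

Groups are finite. We write $X\sim_GX'$ for equivariant birationality, $\bP(V)$ for the space of lines in $V$, and $H^\vee$ for the character group of $H$, in additive notation. Subvarieties, in particular curves, are irreducible. We use the following standard facts:
\begin{itemize}
\item Fixed loci in a smooth variety are smooth. If the action is faithful, the stabilizer of a point acts faithfully on the tangent space.
\item Two equivariantly birational smooth projective varieties are dominated by a third, via equivariant birational morphisms \cite{BM}.
\item {\bf (RY)} \cite{RY}: for an abelian group $H$ acting faithfully on a smooth projective surface, the set of elements $\pm a\wedge b\in\wedge^2H^\vee$, where $(a,b)$ are the tangent weights at a fixed point, is a birational invariant.
\end{itemize}

\subsection{Fixed divisors}

The first lemma is the classical reason why nonrational fixed curves are birational invariants, see, e.g., \cite{BB}.

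\begin{lemm}
\label{lemm:one}
Let $\varphi:X\dashrightarrow X'$ be a $G$-equivariant birational map of smooth projective varieties. Let $D\subset X$ be a prime divisor, fixed pointwise by $H\subseteq G$ and invariant under $N\subseteq G$. Then its image $D'$ is an $N$-invariant subvariety of $X'^H$. If $D'$ is a divisor, then $D\sim_ND'$, and $H$ has the same normal character along $D$ and $D'$.
\end{lemm}

\begin{proof}
The map is defined at the generic point of $D$, which gives the first claim. If $D'$ is a divisor, then $\mathcal O_{X',D'}\subseteq\mathcal O_{X,D}$ are discrete valuation rings with the same fraction field. So they are equal.
\end{proof}

We apply this to the two divisors which, for $V_1=1$, give the incompressible symbols of \cite[Sections 10 and 11]{KT}.

\begin{coro}
\label{coro:join}
Let $V=V_1\oplus V_2$ be a representation of $G$, such that $H\subseteq G$ acts on $V_i\neq 0$ by a character $\chi_i$, with $\chi:=\chi_2-\chi_1\ne0$. Put
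$$
S:=\bP(V_1)\times\bP(V_2).
$$
Let $V',\chi',S'$ be a second set of such data, for the same $H$. Assume that $S'$ has no proper $G$-invariant unirational subvariety, points included. Then $\bP(V)\sim_G\bP(V')$ implies that $S\sim_GS'$ and $\chi'=\pm\chi$.
\end{coro}

\begin{proof}
Replace $\bP(V)$ by its blowup $X$ along $\bP(V_1)$ and $\bP(V_2)$. This is the $\bP^1$-bundle over $S$ with fiber $\bP(\ell_1\oplus\ell_2)$ over $(\ell_1,\ell_2)$. The locus $X^H$ consists of two disjoint $G$-invariant sections, with normal characters $\pm\chi$. The same holds for $X'$. The image of one of the two sections of $X$ is an invariant unirational subvariety of a section of $X'$, hence is that whole section. Now apply Lemma~\ref{lemm:one}.
\end{proof}

\subsection{Fixed loci of codimension two}

Let $T$ be a {\em noncyclic} abelian group, acting faithfully on a smooth variety $X$. The normal weights along a component $F$ of $X^T$ generate $T^\vee$. Thus $F$ has codimension at least two, and in case of equality its weights $a,b$ are distinct.

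A {\em weight function} is a function $f$ on unordered generating pairs of $T^\vee$, with values in an abelian group, such that
\begin{equation}
\label{eqn:f}
f(a,b)=f(a,b-a)+f(a-b,b).
\end{equation}
This is the blowup relation of Kontsevich, Pestun, and Tschinkel \cite{KPT}. For $F$ of codimension two, put $f(F):=f(a,b)$.

\begin{lemm}
\label{lemm:two}
Let $\pi:Y\to X$ be a proper birational equivariant morphism of smooth varieties with faithful actions of a group $N$, in which $T$ is central. Let $F$ be an $N$-invariant component of $X^T$ of codimension two. Then the components $F'$ of $Y^T$ mapping onto $F$ are $N$-invariant, of codimension two, and
$$
\sum_{F'}f(F')=f(F).
$$
\end{lemm}

\begin{proof}
We use induction on the number of exceptional divisors mapping onto $F$. We may shrink $X$ to any invariant neighborhood of the generic point of $F$. If $\pi$ is an isomorphism over that point, the claim is clear.

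Otherwise, recall Zariski's theorem: a proper birational morphism of regular two-dimensional schemes is a composition of blowups of closed points \cite[Theorem 4.1]{Lip}. Applied over $\mathcal O_{X,F}$, it shows that, after shrinking, $\pi$ factors through the blowup $X_1$ of $F$. The normal bundle of $F$ is the sum of two $T$-eigenbundles, which are $N$-stable since $T$ is central. So the $T$-fixed locus of the exceptional divisor $E$ consists of two disjoint $N$-invariant sections, with weights $(a,b-a)$ and $(a-b,b)$. Each $F'$ maps onto exactly one of them. The strict transform of $E$ is not exceptional for $Y\to X_1$, so induction applies to both sections, and we conclude by \eqref{eqn:f}.
\end{proof}

\section{Actions on $\bP^2$}
\label{sect:2}

We recall the definitions of \cite{BnG}, for surfaces. A smooth projective $G$-surface is in {\em standard form} if the action is free outside a simple normal crossings divisor, each component of which is disjoint from its other translates. The reduced class $[X]\in\Burn_2(G)$ is computed on any such model. It is the sum, over $G$-orbits, of
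\begin{itemize}
\item a {\em curve symbol} for each curve $C$ with generic stabilizer $H\ne1$, recording $H$, its normal character, and the residual action on $k(C)$;
\item a {\em point symbol} $(H;a,b)$ for each point that is isolated in the fixed locus of its stabilizer $H$, with tangent weights $a,b$.
\end{itemize}
Symbols are taken up to conjugation and the order of weights. The other relations identify $(H;a,a)$ with a curve symbol, and impose
\begin{align}
(H;a,-a)&=0,\label{eqn:V}\\
(H;a,b)&=(H;a,b-a)+(H;a-b,b)+\Theta,\qquad a\ne b.\label{eqn:B}
\end{align}
Here $\Theta$ is a curve symbol or zero, and is zero when $H$ has prime order.

\medskip
\noindent
{\bf Primitive actions.}
The main point holds for all actions on the plane.

\begin{prop}
\label{prop:dual}
For every finite $G\subset\PGL(V)$, with $\dim V=3$, we have $[\bP(V)]=[\bP(V^*)]$.
\end{prop}

\begin{proof}
A {\em homology} is an element conjugate to $\mathrm{diag}(\lambda,1,1)$, with $\lambda\ne1$. It fixes a line, its {\em axis}, and one further point, its {\em center}. Blow up all points that are isolated in the fixed locus of their stabilizer; this is the planar case of the model in \cite{KT}. These points include the centers of the homologies in $G$ and the intersections of their axes. So the axes and the exceptional curves form a divisor as required for a standard form.

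The curves with nontrivial generic stabilizer are the axes, where the homology has normal weight $\lambda$, and the exceptional curves over the centers, where it has normal weight $\lambda^{-1}$. Duality exchanges centers and axes and inverts $\lambda$. Moreover, the exceptional curve over $p$ is the pencil of lines through $p$, i.e., the line dual to $p$. Hence the curve symbols match.

A point contributing a symbol lies on an exceptional curve, so it is a flag $p\in\ell$. Let $\alpha,\beta,\gamma$ be the characters of (a lift of) its stabilizer on the graded pieces of $V$. The tangent weights are
\begin{equation}
\label{eqn:flag}
(\beta-\alpha,\ \gamma-\beta).
\end{equation}
Both must be nonzero, and if $\alpha=\gamma$ the symbol vanishes by \eqref{eqn:V}. Conversely, if a flag has three distinct characters, then $p$ was blown up and the flag contributes. Thus the sum runs over the orbits of flags with three distinct characters. The dual flag has characters $-\gamma,-\beta,-\alpha$, and so has the same pair \eqref{eqn:flag}.
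\end{proof}

\begin{lemm}
\label{lemm:conic}
If, in addition, $V$ is irreducible and $\bP(V)\simeq\bP(V^*)$ equivariantly, then $G$ embeds into $\PGL_2$.
\end{lemm}

\begin{proof}
The isomorphism is a nondegenerate bilinear form, invariant up to scalars. Its symmetric part is nonzero, as $\dim V$ is odd, and nondegenerate, as $V$ is irreducible. So $G$ preserves a smooth conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The primitive groups are $\fA_5$, $\fA_6$, $\PSL_2(\bF_7)$, and three groups of orders $36$, $72$, $216$. Up to conjugation in $\PGL_3$, the group $\fA_6$ has four primitive actions and each of the others has two; see \cite{Bli} and \cite[Sections 3 and 4]{CTZ}. By Lemma~\ref{lemm:conic}, only the actions of $\fA_5$ can be self-dual. So Proposition~\ref{prop:dual} settles all groups except $\fA_5$ and $\fA_6$.

In these two groups, a subgroup $C_5$ has normalizer $\fD_5$, and therefore acts with characters $0,1,-1$, for a suitable identification $C_5^\vee=\bZ/5$. Let $\tau$ be the Galois twist that squares fifth roots of unity and fixes roots of unity of order prime to 5. It turns these characters into $0,2,-2$, whereas duality preserves them. Thus $\tau$ and duality permute the actions transitively, and it remains to show that $\tau$ preserves the class.

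By the description above, the contribution of an abelian stabilizer $H\neq1$ depends only on the restriction of the action to the normalizer of $H$. Unless $H\simeq C_5$, this normalizer has order prime to 5, and $\tau$ does not change the restriction. For $H=C_5$ there are no curves, and the six fixed flags form three orbits. Omit $H$ from the notation, and note that $(a,b)=(-a,-b)$, by conjugation. By \eqref{eqn:flag}, and \eqref{eqn:B} applied to $(1,2)$, the contribution is
$$
(1,1)+2\,(1,3)=(1,2)+(1,3).
$$
Doubling the weights exchanges the two symbols on the right.
\end{proof}

\medskip
\noindent
{\bf Transitive imprimitive actions.}
Let $G=T\rtimes\langle\sigma\rangle$, with $T$ noncyclic abelian and $\sigma$ of order 3, and put $M:=T^\vee$. We consider faithful actions in which $\sigma e_i=e_{i+1}$, for a basis $e_0,e_1,e_2$, and $T$ acts diagonally, with characters $\alpha_i$, defined up to a common twist. Such an action is determined by $a:=\alpha_1-\alpha_0\in M$, and we denote it by $\bP^2(a)$. The elements $a,\sigma a,\sigma^2a$ generate $M$ and have sum zero. There are three $T$-fixed points, permuted by $\sigma$, and one of them has weights $(-a,\sigma a)$.

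\begin{prop}
\label{prop:imp}
We have $\bP^2(a)\sim_G\bP^2(a')$ if and only if $a'=\pm\sigma^ia$ for some $i$. If $a'$ is not of this form and
\begin{equation}
\label{eqn:det}
a'\wedge\sigma a'=\pm\, a\wedge\sigma a,
\end{equation}
then $[\bP^2(a)]\ne[\bP^2(a')]$.
\end{prop}

The first assertion also follows from \cite[Theorem 1.2]{CTZ}. We obtain both from one weight function. It is built on a graph that encodes the relations among Manin's modular symbols, cf.\ \cite{KPT}.

\begin{proof}
The map $\sigma$ and the standard Cremona involution give the ``if'' part. Assume that $a'\ne\pm\sigma^ia$ for all $i$. By {\bf (RY)}, we may also assume \eqref{eqn:det}.

Let $f$ be a $\sigma$-invariant weight function. For a $G$-surface $X$ with $X^G=\emptyset$, put
$$
I(X):=\sum_{x\in X^T/\sigma}f(x).
$$
Since $\sigma$ acts freely on $X^T$, Lemma~\ref{lemm:two}, with $N=T$, shows that $I$ is a birational invariant of such surfaces. It factors through $[X]$: the assignment sending $(T;b,c)$ to $f(b,c)$ and all other symbols to zero respects the relations, since a generating pair has $b\neq\pm c$. So it suffices to find $f$ with $f(-a,\sigma a)\ne f(-a',\sigma a')$.

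Form a graph whose vertices are the generating triples $\{b,c,d\}\subset M$ with sum zero, and whose arrows are the generating pairs $\{b,c\}$, both up to a common sign. The arrow $\{b,c\}$ starts at $\{b,c,-b-c\}$, and its reverse is $\{b,-c\}$. As $M$ is noncyclic, three distinct arrows start at each vertex. A {\em flow} is a $\bZ/3$-valued function on arrows that changes sign under reversal. Its {\em divergence} at a vertex is its sum over these three arrows. Vanishing of the divergence at $\{b,c-b,-c\}$ is relation \eqref{eqn:f} for $(b,c)$.

The vertices
$$
\Delta=\{a,\sigma a,\sigma^2a\},\qquad \Delta'=\{a',\sigma a',\sigma^2a'\}
$$
are distinct and fixed by $\sigma$. They are joined by a path. Indeed, write $M=\bZ/n\oplus\bZ/m$, with $m\mid n$. By the Euclidean algorithm, $\SL_2(\bZ)$ carries any generating pair to $((1,0),(0,\delta))$, where $\delta\in\bZ/m=\wedge^2M$ is its determinant. By \eqref{eqn:det}, the pairs $(a,\sigma a)$ and $(a',\sigma a')$ are therefore $\GL_2(\bZ)$-equivalent. This group is generated by the moves taking $(b,c)$ to $(c,b)$, $(b,-c)$, and $(b,-b-c)$, none of which leaves a connected component.

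Let $g$ be the unit flow along a path from $\Delta$ to $\Delta'$. Its divergence is $1$ at $\Delta$, $-1$ at $\Delta'$, and $0$ elsewhere. Then
$$
f:=g+\sigma g+\sigma^2g
$$
has three times this divergence, i.e., zero, so it is a $\sigma$-invariant weight function. Finally, $f(a,\sigma a)$ is the divergence of $g$ at $\Delta$, and likewise for $a'$. Hence $f(-a,\sigma a)=-1$ and $f(-a',\sigma a')=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Each of the four groups has an action $\bP^2(a)$ \cite[Theorem 4.7]{DI}. Choose $a'$ as follows; the last row is the factor by which the determinant changes.
$$
\begin{array}{c|c|c|c|c}
T&C_5^2&C_8^2&C_9^2&C_2\times C_{14}\\\hline
a'&2a&3a&3\sigma a-2a&3a\\\hline
\text{factor}&4\bmod5&9\bmod8&19\bmod9&9\bmod2
\end{array}
$$
In each case $a'\ne\pm\sigma^ia$ and \eqref{eqn:det} holds, so Proposition~\ref{prop:imp} applies. The matrix in $\GL_2(\bZ)$ found in its proof defines a $T$-equivariant monomial birational map between the two planes. Abelian subgroups not contained in $T$ are cyclic or have no fixed points. Thus {\bf (RY)} does not separate the actions.
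\end{proof}

\medskip
\noindent
{\bf Intransitive actions.}
Let $W,W'$ be faithful two-dimensional representations of $G$, with noncyclic projective images. Suppose that a subgroup $H\ne1$ acts on them by characters $\chi,\chi'$. There is no $G$-fixed point on $\bP(W')$, so Corollary~\ref{coro:join} shows that $\bP(1\oplus W)\sim_G\bP(1\oplus W')$ implies
\begin{equation}
\label{eqn:intr}
\bP(W)\simeq\bP(W')\ \text{ as $G$-curves},\qquad \chi'=\pm\chi.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3), for $n=2$]
Let $W$ be the given representation, and put $m=5$ if $\bar G=\fA_5$. Some $g\in G$ has as eigenvalue ratios on $W$ primitive $m$-th roots of unity $\zeta^{\pm1}$. By the assumption on $m$, there is an integer $u\not\equiv\pm1\pmod m$ prime to $|G|$. Let $W'$ be the Galois conjugate of $W$ obtained by raising $|G|$-th roots of unity to the power $u$. On $W'$ the ratios are $\zeta^{\pm u}$, so \eqref{eqn:intr} fails.
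\end{proof}

\begin{exam}
For odd $m\ge 3$, let $V_\psi$ be the representation of $\fD_m$ induced from a faithful character $\psi$ of $C_m$. Let $\epsilon$ be a faithful character of $C_r$, with $r\ge2$. By \eqref{eqn:intr}, the birational type of $\bP(1\oplus\epsilon\otimes V_\psi)$ under $C_r\times\fD_m$ determines $\pm\epsilon$ and $\pm\psi$. The converse follows from $V_\psi\simeq V_{-\psi}$ and the Cremona involution. This recovers the classification of these actions in \cite[Section 7]{TYZ}.
\end{exam}

\section{Actions on $\bP^3$}
\label{sect:3}

\noindent
{\bf Two skew lines.}
Let $U$ be the irreducible two-dimensional representation of $\fD_4$. Theorem~\ref{thm:main}(4), and in particular \cite[Example 8.1]{TYZ}, is the case $\psi'=2\psi$ of the following.

\begin{prop}
Let $G=\fD_m\times\fD_4$, with $m\ge3$ odd. Then
$$
\bP(V_\psi\oplus U)\sim_G\bP(V_{\psi'}\oplus U)\quad\Longleftrightarrow\quad\psi'=\pm\psi.
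$$
\end{prop}

\begin{proof}
If $\psi'=\pm\psi$, the representations are isomorphic. Conversely, assume that the actions are birational. On
$$
S=\bP(V_\psi)\times\bP(U),\qquad S'=\bP(V_{\psi'})\times\bP(U),
$$
the group acts through $\fD_m\times C_2^2$, without fixed points on either factor. An invariant curve therefore dominates both factors, and $\fD_m\times C_2^2$ acts on it faithfully. The curve is not rational, since $C_2^3$ does not embed into $\PGL_2$. Corollary~\ref{coro:join}, with $H$ the center of $\fD_4$, gives $S\sim_GS'$.

The fixed locus of $C_m$ on $S$ consists of two $\fD_4$-invariant copies of $\bP(U)$, with normal characters $\pm2\psi$. They cannot be contracted, because $\fD_4$ has no fixed point on $S'$. By Lemma~\ref{lemm:one}, $2\psi'=\pm2\psi$. As $m$ is odd, $\psi'=\pm\psi$.
\end{proof}

\medskip
\noindent
{\bf Intransitive actions.}
Here Corollary~\ref{coro:join} reduces the question to the known superrigidity of two actions on the plane \cite{Sak}. We include the classical argument, which goes back to Noether.

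\begin{proof}[Proof of Theorem~\ref{thm:main}(3), for $n=3$]
The proper subgroups of index at most 8 in $\fA_6$ and $\PSL_2(\bF_7)$ are $\fA_5$, $\fS_4$, and $C_7\rtimes C_3$. None of these five groups embeds into $\GL_2$. So for any faithful action of $\bar G$ on $\bP^2$, every orbit has at least 9 points. There is no invariant rational curve either: $\bar G$ is simple and does not embed into $\PGL_2$, so it would fix such a curve pointwise.

Let $W$ be the given representation, and suppose that
$$
\bP(1\oplus W)\sim_G\bP(1\oplus W^*).
$$
Corollary~\ref{coro:join}, with $H$ the subgroup of scalars, gives an equivariant birational map $\bP(W)\dashrightarrow\bP(W^*)$. By Lemma~\ref{lemm:conic}, its degree $d$ exceeds 1. The multiplicities of its base points, including infinitely near ones, satisfy
$$
\sum m_i=3(d-1),\qquad\sum m_i^2=d^2-1.
$$
The largest is thus at least $(d+1)/3$. It is attained at a point of the plane, hence at 9 or more points. This gives $d^2-1\ge(d+1)^2$, a contradiction.
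\end{proof}

\section{Actions on quadrics}
\label{sect:quad}

We prove Theorem~\ref{thm:main}(5). Let $X$ be one of the two quadrics, with its group $G$, and suppose that $X\dashrightarrow\bP^3$ is an equivariant birational map. The Picard group of $X$ is generated by the $G$-linearized bundle $\mathcal O(1)$. So the map is given by a four-dimensional subrepresentation of some $\mathrm H^0(X,\mathcal O(d))$, and the target is $\bP(V)$, for a {\em linear} representation $V$ of $G$. This is the Amitsur obstruction of \cite{BCDP}, in its simplest form.

\medskip
\noindent
{\bf The group $\fA_6$.}
This group has no nontrivial representation of dimension 4, a contradiction; cf.\ \cite[Section 4.1]{KT26}.

\medskip
\noindent
{\bf The group $C_2^2\times\fS_3$.}
Let $T=C_2^2$ be the center of $G$. The formula $f(a,b)=a+b$ defines a weight function, with values in $T^\vee$. For a smooth projective threefold $Y$ with a faithful $G$-action and $Y^G=\emptyset$, put
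$$
J(Y):=\sum_Cf(C),
$$
summing over the $G$-invariant curves $C\subset Y^T$. This is a threefold analog of the count of fixed curves in \cite[Section 7.6]{HKT}. An equivariant birational morphism between such threefolds cannot contract an invariant curve, since the image would be a fixed point. By Lemma~\ref{lemm:two}, with $N=G$, the element $J$ is therefore a birational invariant of such threefolds.

On the quadric, $X^T$ is the conic $x_4=x_5=0$, on which $\fS_3$ acts without fixed points. Its normal weights are two distinct characters of $C_2^2$. Thus $X^G=\emptyset$ and
$$
J(X)\ne0.
$$

Since $T$ acts faithfully on $\bP(V)$, it has at least three eigenspaces in $V$. Since $G$ is nonabelian, it follows that
$$
V=W\oplus L_1\oplus L_2,
$$
where $W$ is irreducible of dimension 2, and $T$ acts on the summands by distinct characters $\alpha_0,\alpha_1,\alpha_2$. The blowup $Y$ of the line $\bP(L_1\oplus L_2)$ is a $\bP^2$-bundle over $\bP(W)$, with fiber $\bP(\ell\oplus L_1\oplus L_2)$ over $\ell$. It has no $G$-fixed point, because the base has none. The locus $Y^T$ consists of three invariant sections, and
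$$
J(Y)=\sum_i\sum_{j\ne i}(\alpha_j-\alpha_i)=0.
$$
This contradicts $X\sim_GY$, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
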